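\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{question}{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\U}{\mathscr U}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Examples of groups with strongly solid factors\\ that are not Cartan-rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}
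\maketitle

\begin{abstract}
We construct non-amenable icc groups $\G$ such that $\cL(\G)$ is strongly solid, although some free ergodic probability measure preserving action of $\G$ gives a II$_1$ factor with uncountably many Cartan subalgebras up to unitary conjugacy. This answers negatively a question of Popa from 2013. The groups are increasing unions of virtually free groups. Each of them is orbit equivalent to its direct product with $\mathbb Z$, so strong solidity of the group factor is not an orbit equivalence invariant.
\end{abstract}

\section{Introduction}

A Cartan subalgebra of a II$_1$ factor is a maximal abelian subalgebra whose normalizer generates the factor. The basic example is $L^\infty(X)\subseteq L^\infty(X)\rtimes\G$, where $\G\curvearrowright X$ is a free ergodic probability measure preserving (pmp) action. The group $\G$ is called \emph{Cartan-rigid} if, for every such action, this is the only Cartan subalgebra up to unitary conjugacy. For these groups the factor remembers the orbit equivalence relation, and therefore all of its invariants.

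Ozawa and Popa \cite{OP10} proved the first uniqueness theorem of this kind, for profinite actions of free groups. In the same work they showed that the free group factors are \emph{strongly solid}: the normalizer of every diffuse amenable von Neumann subalgebra generates an amenable algebra. This strengthened theorems of Voiculescu \cite{Vo96} and Ozawa \cite{Oz04}. The two properties were later established for the same classes of groups. Chifan and Sinclair \cite{CS13} proved strong solidity for hyperbolic groups. Popa and Vaes \cite{PV14a,PV14b} proved that all non-amenable, weakly amenable, biexact groups are Cartan-rigid, through a dichotomy that also yields strong solidity. Ioana \cite{Io15} obtained results of both types for free products. In his 2013 list of open problems Popa asked whether one property forces the other.

\begin{question}[{\cite[page 3]{Po13}}]
Let $\G$ be a non-amenable group such that $\cL(\G)$ is strongly solid. Is $\G$ Cartan-rigid?
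\end{question}

In this article we show that the answer is negative. Our examples form a class $\mathscr T$ of increasing unions $\G=\bigcup_m\G_m$ of virtually free groups, with $\G_{m+1}=H_m\rtimes\G_m$. The group $H_m$ is an amalgam of finite abelian groups along a tree on which $\G_m$ acts. Each vertex group has many coordinates, which we call sites. Across an edge most sites are identified by random linear maps, while a small random proportion are not identified at all.

\begin{thma}
The class $\mathscr T$ is nonempty. Every $\G\in\mathscr T$ is a non-amenable icc group, and the II$_1$ factor $\cL(\G)$ is strongly solid.
\end{thma}

Recall that an ergodic pmp equivalence relation is \emph{stable} if it is isomorphic to its product with the hyperfinite II$_1$ relation \cite{JS87}.

\begin{thmb}
Every $\G\in\mathscr T$ has a free ergodic profinite pmp action $\G\curvearrowright Z$ whose orbit equivalence relation is stable. The factor $L^\infty(Z)\rtimes\G$ has uncountably many Cartan subalgebras up to unitary conjugacy. In particular, $\G$ is not Cartan-rigid.
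\end{thmb}

Sako \cite{Sa09} showed that biexactness, the usual source of solidity, is a measure equivalence invariant. Solidity itself behaves differently.

\begin{corc}
There are orbit equivalent icc groups $\G$ and $\G'$ such that $\cL(\G)$ is strongly solid and non-amenable, while $\cL(\G')$ is McDuff. The group $\G$ is inner amenable, so it is neither biexact nor properly proximal.
\end{corc}

The closest earlier example is Vaes's inner amenable group whose factor does not have property Gamma \cite{Va12}. Kida \cite{Ki15} showed that this group has a stable action. Its factor is not solid. We borrow Vaes's idea of placing the almost invariant sets inside large finite subgroups, and our action is modelled on Kida's. Strongly solid factors that are not biexact were found among the $q$-Gaussian algebras by Ding and Peterson \cite{DP23}.

In view of Theorem B, the proof of Theorem A cannot extend to crossed products. It rests on a spectral gap estimate that holds for bounded elements of $\cL(\G)$ but fails on $\ell^2(\G)$. We obtain it by the non-backtracking trace method for random lifts of graphs \cite{Bo20,MOP20}. Together with the weak compactness theorem of \cite{OP10}, the estimate shows that an amenable subalgebra $\cA$ with non-amenable normalizer involves few sites at each level. We then remove the sites gradually and compare $\cA$ with the resulting subalgebras, using Christensen's averaging of the Jones projection \cite{Ch79}. The distance from $\cA$ changes in small increments, and spectral gap prevents it from taking intermediate values. So it stays small, which is impossible when $\cA$ is diffuse.

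Our groups have torsion and are not finitely generated. We do not know the answer to Popa's question for torsion free or for finitely generated groups.

\section{Preliminaries}

\subsection{Notations and Terminology}

For a tracial von Neumann algebra $(\cM,\tau)$ we write $\U(\cM)$ for its unitary group and $E_\cQ$ for the trace preserving conditional expectation onto a subalgebra $\cQ$. The canonical unitaries of a group algebra or crossed product are denoted by $u_\g$. A unitary representation is \emph{tempered} if it is weakly contained in the regular representation. Temperedness passes to ultraproducts and to tensor products with arbitrary representations. Finite sets carry the uniform measure.

A representation $\pi$ of a group $G$ on a Hilbert space $\cH$ gives an $\cL(G)$-bimodule $\ell^2(G)\otimes\cH$, with $u_g(\delta_\g\otimes\xi)u_h=\delta_{g\g h}\otimes\pi(g)\xi$. The \emph{coefficients} of $\sum_\g\delta_\g\otimes\xi_\g$ are the vectors $\xi_\g$.

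A \emph{test tuple} is a tuple $a=(a_1,\dots,a_s)$ of elements of $\mathbb C[G]$ that are contractions in $\cL(G)$. It defines a contraction $T_a\xi=\frac1s\sum_ia_i\xi a_i^*$ on every $\cL(G)$-bimodule. We put
\[
\beta(a)=\Big\|\frac1s\sum_ia_i\otimes\overline{a_i}\Big\|_{\min}^{1/32}.
\]
On the bimodule of a tempered representation we have $\|T_a\|\le\beta(a)^{32}\le\beta(a)$.

\subsection{Amenable Subalgebras and Near Inclusions}

We will use the following known results.

\begin{theorem}\label{known}
Let $\cM$ be a tracial von Neumann algebra.
\begin{enumerate}
\item {\rm\cite[Lemma 2.2]{Ha85}} If $\cM$ is not amenable, there are a nonzero central projection $z$ and $v_1,\dots,v_s\in\U(\cM z)$ with $\|\frac1s\sum_iv_i\otimes\overline{v_i}\|_{\min}<1$.
\item {\rm\cite[Theorem 3.5]{OP10}} Suppose that $\cM$ has the complete metric approximation property (CMAP) and that $\cA\subseteq\cM$ is amenable. There is a net of positive unit vectors $\eta_j\in L^2(\cA\bar\otimes\overline\cA)$ such that $\langle(x\otimes1)\eta_j,\eta_j\rangle=\tau(x)$ for $x\in\cM$, $\|(x\otimes\overline x)\eta_j-\eta_j\|\to0$ for $x\in\U(\cA)$, and $\|[u\otimes\overline u,\eta_j]\|\to0$ for every $u\in\U(\cM)$ normalizing $\cA$.
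\item {\rm\cite[Theorem 1.4]{PV14b}} Let $\cM=\cB\rtimes G$ with $G$ non-elementary hyperbolic. Let $\cA\subseteq p\cM p$ be amenable and let $\cP$ be the algebra generated by its normalizer in $p\cM p$. Suppose that $\cP$ is not amenable relative to $\cB$ and that $\cP'\cap p\cM p=\mathbb Cp$. Then for every $\eps>0$ there is a finite set $\Omega\subset G$ such that every $x\in\U(\cA)$ is within $\eps$ of $\sum_{\g\in\Omega}\cB u_\g$ in $\|\cdot\|_2$.
\end{enumerate}
\end{theorem}

In part 3 the cited theorem gives $\cA\prec_\cM\cB$. The condition on the relative commutant improves this to $\cA\prec^s_\cM\cB$ by \cite[Lemma 2.4]{DHI19}, and the stated form follows from \cite[Lemma 2.5]{Va13}.

\begin{lemma}\label{near}
Let $\cA,\cQ\subseteq\cM$ be unital von Neumann subalgebras and put $\delta=\sup_{x\in\U(\cA)}\|x-E_\cQ(x)\|_2$. The $\|\cdot\|_2$-closed convex hull of $\{xE_\cQ(x^*):x\in\U(\cA)\}$ contains an element $y$ such that:
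\begin{enumerate}
\item $\|uy-yu\|_2\le5\|u-E_\cQ(u)\|_2$ for every unitary $u$ normalizing $\cA$;
\item if $\delta\le1/4$, then $\delta\le9\|y-\tau(y)\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=E_\cQ$ and let $e$ be its Jones projection. Let $z$ be the orthogonal projection of $e$ onto the $\cA$-central vectors of $L^2(\langle\cM,e\rangle,\Tr)$. It lies in the closed convex hull of the $xex^*$, $x\in\U(\cA)$. Hence $0\le z\le1$ and $ze=ye$ for some $y$ in the stated convex hull.

If $u$ normalizes $\cA$, then $\|[u,z]\|_{\Tr}\le\|[u,e]\|_{\Tr}=\sqrt2\|u-E(u)\|_2$. Since $[u,y]e=[u,z]e+(z-y)[u,e]$, part 1 follows.

Put $c=\tau(y)\ge1-\delta^2$ and $\alpha=\|y-c\|_2$. Let $x\in\U(\cA)$ and $w=x-E(x)$. We have $\|vev^*w\|_{\Tr}=\|w\|_2$ for every unitary $v\in\cM$, so $\|zw\|_{\Tr}\le\|w\|_2$. Moreover,
\[
zwe=(xy-yE(x))e,\qquad ezw(1-e)=ey^*w(1-e).
\]
These vectors are within $2\alpha$ of $cwe$ and $cew$, respectively, so both have norm at least $c\|w\|_2-2\alpha$. They are orthogonal components of $zw$. Thus $\|w\|_2\ge\sqrt2(c\|w\|_2-2\alpha)$. When $c\ge15/16$ this gives $\|w\|_2\le9\alpha$.
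\end{proof}

\subsection{Almost Tempered Representations}\label{sec:temp}

From here until Section \ref{sec:class}, $G$ is a non-amenable finitely generated virtually free group. Fix a cocompact action of $G$ on a locally finite tree $T$, with finite stabilizers and preserving an orientation. Let $M$ bound the orders of the stabilizers. Fix a vertex $o$ and put $|\g|=d(o,\g o)$.

A \emph{marked set of length $R\ge1$} is a nonempty set $S\subseteq\{\g:|\g|=R\}$, together with an index $j\le R$, with the following property: if $e_\g$ is the $j$-th edge of $[o,\g o]$, then both $\g\mapsto e_\g$ and $\g\mapsto\g^{-1}e_\g$ are injective on $S$. We call $e_\g$ and $\g^{-1}e_\g$ the \emph{marked edges} of $[o,\g o]$ and $[o,\g^{-1}o]$.

An \emph{alternating word} has letters $\g_1^{\pm1},\dots,\g_\ell^{\pm1}$, where $\g_i\in S$, $\g_i\ne\g_{i+1}$ and the signs alternate. Its partial products $w_i$ define a walk in $T$. The $i$-th \emph{step} of the walk is $[w_{i-1}o,w_io]$, and it carries a marked edge $f_i$. The edges $f_i$ and $f_{i+1}$ are distinct and equidistant from $w_io$. It follows that $f_1,\dots,f_\ell$ lie in this order on a geodesic, and that the walk crosses each of them exactly once. In particular $w_\ell\ne1$. Also, a ball of radius $R$ meets at most $4R+2$ steps, so it contains at most $6R^2$ edges of the walk.

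We call $\pi$ \emph{almost tempered} if $(\pi\otimes\overline\pi)^{\otimes16}$ is tempered. The direct sum of such a representation with a tempered one is again almost tempered. The next criterion is in the spirit of \cite{Ha79,CHH88}.

\begin{lemma}\label{decay}
Suppose that $\pi$ is generated by vectors $\xi$ for which there is a constant $C=C(\xi)$ with
\begin{equation}\label{eq:decay}
\Big|\sum_{\g\in S}\langle\pi(\g)\xi,\xi\rangle\Big|\le CR^{1/4}|S|^{7/8}
\end{equation}
for every marked set $S$, where $R$ is its length. Then $\pi$ is almost tempered.
\end{lemma}

\begin{proof}
We first show that every nonempty $S_0\subseteq\{\g:|\g|=R\}$ has a marked subset of size at least $c|S_0|^{1/2}/R$, with $c>0$ depending only on $G\curvearrowright T$. Put $t=|S_0|^{1/2}$. We may assume $t\ge M$. For $\g\in S_0$ let $e_\g$ be the first edge of $[o,\g o]$ that lies on at most $t$ of the geodesics $[o,\g'o]$, $\g'\in S_0$. For some $j$, this is the $j$-th edge for at least $t^2/R$ elements, and we keep only those. Each $e_\g$ starts at $o$ or follows one of at most $t$ edges in position $j-1$. So $e_\g$ takes at most $\Delta t$ values, where $\Delta$ is the maximal degree of $T$. Hence the fibers of $\g\mapsto\g^{-1}e_\g$ have size at most $M\Delta t$, and those of $\g\mapsto e_\g$ have size at most $t$. A greedy choice gives the required subset.

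Let $\varphi(\g)=\langle\pi(\g)\xi,\xi\rangle$ satisfy \eqref{eq:decay}. Apply the above to the set of $\g$ of length $R$ for which $|\varphi(\g)|\ge\alpha$ and $\varphi(\g)$ lies in a given quadrant. By \eqref{eq:decay} its marked subsets have size $O(R^2\alpha^{-8})$, so the set has size $O(R^6\alpha^{-16})$. Therefore $\sum_{|\g|\le R}|\varphi(\g)|^{32}$ grows polynomially in $R$. The same holds for translates of $\xi$.

By H\"older's inequality, a total set of vectors of $(\pi\otimes\overline\pi)^{\otimes16}$ has diagonal coefficients $\psi$ such that $\sum_{|\g|\le R}|\psi(\g)|$ grows polynomially. The functions $e^{-s|\g|}\psi(\g)$ are positive definite and summable, and they tend to $\psi$ as $s\to0$. So this representation is tempered.
\end{proof}

\begin{lemma}\label{transfer}
Let $(\pi_k,\cH_k)$ be representations of $G$, let $\omega$ be a free ultrafilter, and let $\cH^0$ be an almost tempered subrepresentation of the ultraproduct $\cH_\omega$. Let $\xi_k\in\ell^2(G)\otimes\cH_k$ be a bounded sequence with $(\xi_{k,\g})_k\in\cH^0$ for all $\g\in G$. Then, for every test tuple $a$,
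\[
\lim_\omega|\langle T_a\xi_k,\xi_k\rangle|\le\beta(a)\lim_\omega\|\xi_k\|^2.
\]
\end{lemma}

\begin{proof}
Let $\nu(\pi)$ be the norm of $T_a$ on the bimodule of $(\pi,\cH)$. We claim that $\nu(\pi)^2\le\nu(\pi\otimes\overline\pi)$. View the bimodule as an off-diagonal corner of $L^2(\cL(G)\bar\otimes B(\cH\oplus\mathbb C))$, on which $u_\g$ acts from both sides as $u_\g\otimes(\pi(\g)\oplus1)$. Polar decomposition and the Cauchy--Schwarz inequality give
\[
|\langle T_a\xi,\eta\rangle|^2\le\langle T_a|\xi^*|,|\eta^*|\rangle\,\langle T_a|\xi|,|\eta|\rangle .
\]
The vectors $|\xi^*|$ and $|\eta^*|$ lie in $L^2(\cL(G)\bar\otimes B(\cH))$, which is isomorphic to the bimodule of $\pi\otimes\overline\pi$. This proves the claim. Five applications of it give $\nu(\pi)\le\beta(a)$ when $\pi$ is almost tempered.

The ultraproduct of the spaces $\ell^2(G)\otimes\cH_k$ contains $\ell^2(G)\otimes\cH_\omega$ as a $G\times G$-invariant subspace. The component of $(\xi_k)$ in it lies in $\ell^2(G)\otimes\cH^0$, where $\|T_a\|\le\beta(a)$. The orthogonal complement consists of the sequences whose mass escapes to infinity in $G$. There we use the standard argument of Akemann and Ostrand \cite{AO75}. Let $b(\g)\in\ell^2(T)$ be the normalized indicator of the vertices of $[o,\g o]$. Then $\|b(g\g h)-gb(\g)\|\to0$ as $\g\to\infty$. So $\delta_\g\otimes\xi\mapsto\delta_\g\otimes\xi\otimes b(\g)$ embeds the complement equivariantly in an ultraproduct of bimodules of tempered representations. Hence $\|T_a\|\le\beta(a)$ on the complement as well.
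\end{proof}

\subsection{A Norm Estimate for Random Labels}\label{sec:random}

Embed $G$ in some $\mathrm{GL}_n(\mathbb Z)$ and let $\Lambda$ be the kernel of reduction modulo a large prime. Put $\Phi=\Lambda\backslash G$ and $N=|\Phi|$. We call the elements of $\Phi$ \emph{sites}. Let $g$ be the least distance by which a nontrivial element of $\Lambda$ moves a vertex. Matrix entries grow at most exponentially in the word length, so $g\ge c\log N$ with $c>0$ independent of the prime. All asymptotics below refer to the prime, and hence $N$, tending to infinity.

For a site $x=\Lambda\g$ and an edge $e$ of $T$, write $xe$ for the edge $\Lambda\g e$ of the finite graph $\Lambda\backslash T$. For fixed $e$, the map $x\mapsto xe$ is at most $M$-to-one. We will use the following fact.
\begin{itemize}
\item[$(*)$] Given sites $x,x'$ and subtrees $U,U'$ of diameter at most $g/8$, there is $h\in G$ such that, for edges $e$ of $U$ and $e'$ of $U'$, we have $xe=x'e'$ if and only if $e=he'$.
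\end{itemize}
Indeed, $xe=x'e'$ means that $e=he'$ for some $h$ in the coset $x^{-1}x'$. At most one $h$ in this coset satisfies $U\cap hU'\ne\emptyset$.

\begin{theorem}\label{random}
Fix a marked set $S$ of length $R$ and index $j$, an integer $q\ge1$ and $\eta\in[0,1]$. Give the edges of $\Lambda\backslash T$ independent random labels. Let $\Phi^{(q)}$ be the set of $q$-tuples of distinct sites, and let $\cW$ be a Hilbert space of dimension $N^{O(1)}$. For $\g\in S$ let $A_\g$ be an operator on $\ell^2(\Phi^{(q)})\otimes\cW$ of the form
\[
A_\g(\delta_x\otimes\xi)=\delta_{x\g}\otimes W_R\cdots W_1\xi .
\]
Here $W_t=W_t(x,\g)$ depends only on the labels of $x_1e,\dots,x_qe$, where $e$ is the $t$-th edge of $[o,\g o]$. Assume that $\|W_t\|\le1$ for $t\ne j$, that $\|W_j\|\le2$ and that $\|\mathbb EW_j\|\le\eta$. Then, with probability tending to $1$,
\[
\Big\|\sum_{\g\in S}A_\g\Big\|\le C_0\big(R^{1/4}|S|^{7/8}+\eta^{1/4}|S|\big),
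\]
where $C_0$ is an absolute constant.
\end{theorem}

\begin{proof}
We may assume $9R^2\le|S|$. Take two copies of the Hilbert space, regard $A_\g$ as mapping the first to the second, and put $A_{\bar\g}=A_\g^*$. For $\alpha\in S\sqcup\bar S$, with $\bar{\bar\alpha}=\alpha$, define the non-backtracking operator by $(Bv)_\alpha=\sum_{\alpha'\ne\bar\alpha}A_{\alpha'}v_{\alpha'}$. Let $\varrho$ be its spectral radius. Our first claim is an Ihara--Bass estimate; compare \cite{BBK20}.

\begin{claim}\label{ihara}
$\|\sum_{\g\in S}A_\g\|\le2\varrho+21|S|^{1/2}$.
\end{claim}

\noindent\emph{Proof of Claim \ref{ihara}.} Put $1/z=\max(4,2\varrho,|S|^{1/2})$. For $0\le t\le z$ let
\[
V_\alpha=(1-t^2A_{\bar\alpha}A_\alpha)^{-1}(1-tA_{\bar\alpha}),\qquad J(t)=1-t\sum_\alpha A_\alpha V_\alpha .
\]
Then $J(t)$ is self-adjoint and $V_\alpha+tA_{\bar\alpha}V_{\bar\alpha}=1$. If $J(t)u=0$ with $u\ne0$, then $v=(V_\alpha u)_\alpha$ is nonzero and $v=tBv$. This is impossible since $t\varrho<1$. As $J(0)=1$, we get $J(z)\ge0$. We also have $\|J(z)-1+z\sum_\alpha A_\alpha\|\le16|S|z^2$. Hence $\sum_\alpha A_\alpha\le1/z+16|S|z$. The largest eigenvalue of $\sum_\alpha A_\alpha$ is $\|\sum_{\g\in S}A_\g\|$, and the claim follows.\hfill$\blacksquare$

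\medskip
Let $\ell$ be the least integer with $2^\ell\ge N^q\dim\cW$, so that $\ell=O(\log N)$. Fix $x\in\Phi^{(q)}$ and an alternating word $w'$ of length $\ell$. For a second such word $w$, with marked edges $f_i$, consider the walks of $w$ and $w'$. A \emph{passage} is the crossing of an edge at a specified moment of one of the two walks. Call the $i$-th step of $w$ \emph{crowded} if $x_af_i=x_be$ for some $a,b\le q$ and some passage through an edge $e$, other than the passage of $w$ through $f_i$. We call these data a \emph{witness}.

\begin{claim}\label{count}
At most $\ell^{O(1)}2^\ell N^q|S|^\ell(9R^2/|S|)^{\ell/4}$ words $w$ have $\ell/2$ or more crowded steps.
\end{claim}

\noindent\emph{Proof of Claim \ref{count}.} Divide both walks into windows of $\lfloor g/8R\rfloor$ consecutive steps, the last possibly shorter. There are $O(1)$ windows. The \emph{type} of a witness consists of $a$, $b$ and the window containing the passage.

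Fix a type and a window of $w$, and take $h$ from $(*)$. The steps of this window that have a witness of this type are those for which $f_i$ lies in a certain subtree, except that the $f_i$ fixed by $h$ are excluded when the two windows coincide. Since the $f_i$ lie in order on a geodesic, these steps form a difference of two intervals. So there is a function from steps to types, constant on each of $O(1)$ intervals, that assigns to every crowded step the type of one of its witnesses. There are $\ell^{O(1)}$ such functions. Fix one, and consider only witnesses of the assigned types.

Suppose first that at least $\ell/4$ steps have a witness in $w'$, in an earlier step of $w$, or in the same step. Fix this set of steps, at the cost of a factor $2^\ell$, and choose the letters of $w$ from left to right. Let $v$ be the starting vertex of one of these steps. Its letter is determined by $f_i$, which lies in the ball of radius $R$ about $v$. By $(*)$, a witness in $w'$ or in an earlier step leaves at most $6R^2$ choices for $f_i$.

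A witness in the same step gives $f_i=he$. Here $h$ is determined by the earlier letters, and $e\ne f_i$ are edges of one geodesic starting at $v$. If $e$ is on the axis of $h$, then so is $f_i$. Otherwise $e$ lies outside the axis or fixed subtree of $h$, and the geodesic from $e$ to $he$ meets that set. In that case $f_i$ lies on $[v,hv]$. As $d(v,f_i)$ is prescribed, this leaves at most three more choices. So each of the selected steps allows at most $9R^2$ letters.

In the remaining case at least $\ell/4$ steps have a witness in a later step of $w$. Fix the final tuple $xw$, at the cost of a factor $N^q$, and choose the letters from right to left. The same count applies.\hfill$\blacksquare$

\medskip
Let $A_w$ be the product of operators along $w$, with the first letter applied first. Then
\[
\mathbb E\varrho^{2\ell}\le\mathbb E\|B^\ell\|_{\rm HS}^2\le2|S|\sum_{w,w'}|\mathbb E\Tr(A_{w'}^*A_w)|.
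\]
The contribution of a starting tuple $x$ is either zero or the trace on $\cW$ of a product of factors $W_t$ and $W_t^*$, one for each passage. If a step of $w$ is not crowded, the labels in its marked factor occur in no other factor, so this factor may be replaced by its mean. The expected contribution therefore has modulus at most $4^\ell\eta^{\ell/2}\dim\cW$, unless $w$ is counted in Claim \ref{count}. In that case it has modulus at most $4^\ell\dim\cW$. Summing, we find an absolute constant $C$ with
\[
\mathbb E\varrho^{2\ell}\le\ell^{O(1)}\Big(C|S|\big((R^2/|S|)^{1/8}+\eta^{1/4}\big)\Big)^{2\ell}.
\]
Markov's inequality and Claim \ref{ihara} complete the proof.
\end{proof}

\section{A Class of Locally Virtually Free Groups}

\subsection{The Basic Extension}\label{sec:ext}

Let $\Lambda$ and $\Phi$ be as above, and let $K=\mathbb F_2^d$ be a vector space over the field with two elements. Declare some edges of $\Lambda\backslash T$ to be \emph{cut}, and assign to each edge $f$ a matrix $\theta(f)\in\mathrm{GL}(K)$. A site $x$ \emph{survives} along a path of $T$ if $xe$ is uncut for every edge $e$ of the path.

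Place a copy $D_v$ of $K^\Phi$ at each vertex $v$ of $T$. For each positively oriented edge $e$ from $v$ to $v'$ and each site $x$ surviving along $e$, identify the $x$-coordinate of $D_v$ with that of $D_{v'}$ by $\theta(xe)$. Let $H$ be the resulting amalgam. An element $\g\in G$ acts on $H$ by sending the $x$-coordinate of $D_v$ identically to the $x\g^{-1}$-coordinate of $D_{\g v}$. We call
\[
\widetilde G=H\rtimes G
\]
a \emph{basic extension} of $G$. It acts cocompactly and with finite stabilizers on the Bass--Serre tree $\widetilde T\supseteq T$ of $H$. Hence it is finitely generated and virtually free.

For $\sigma\subseteq\Phi$, killing all coordinates outside $\sigma$ defines an endomorphism $r_\sigma$ of $H$, and $r_\sigma r_{\sigma'}=r_{\sigma\cap\sigma'}$. The \emph{support} $\sigma(\kappa)$ of $\kappa\in H$ is the smallest $\sigma$ with $r_\sigma(\kappa)=\kappa$. It is empty only for $\kappa=1$, and
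\begin{equation}\label{eq:supp}
\sigma(\kappa^{-1})=\sigma(\kappa),\qquad\sigma(\kappa\kappa')\subseteq\sigma(\kappa)\cup\sigma(\kappa'),\qquad\sigma(\g\kappa\g^{-1})=\sigma(\kappa)\g^{-1}.
\end{equation}

An element $\kappa\in D_v$ lies in $D_{v'}$ exactly when every site of $\sigma(\kappa)$ survives along $[v,v']$. So $T(\kappa)=\{v:\kappa\in D_v\}$ is a subtree of $T$, possibly empty. If it is empty, the centralizer of $\kappa$ in $G$ is amenable. Indeed, this centralizer either preserves the axis of $\kappa$ in $\widetilde T$, or fixes the vertex of $T$ nearest to the fixed subtree of $\kappa$.

\subsection{Choice of the Labels}

For $X=(\mathbb Z/r\mathbb Z)^\Phi$, the \emph{degree} of a character of $X$ is the number of coordinates on which it depends. The group $G$ acts on $X$ by permuting the sites, and this preserves degrees. The degree therefore also decomposes the $L^2$-spaces of crossed products of $C(X)$. We let $\widetilde G$ act on $G$-sets through its quotient $G$.

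\begin{theorem}\label{step}
Let $\mathscr A$ be a finite set of test tuples, $F\subset G$ a finite set, $Y$ a finite $G$-set and $0<\eps<1$. There are a basic extension $\widetilde G$ and positive integers $k,r$ with $k/r\le\eps$ such that the following hold, where $X=(\mathbb Z/r\mathbb Z)^\Phi$.
\begin{enumerate}
\item We have $F\cap\Lambda\subseteq\{1\}$, and for each $\g\in F$ at least $(1-\eps)|\Phi|$ sites survive along $[o,\g o]$.
\item The inequality $|\langle T_a\xi,\xi\rangle|\le\beta(a)\|\xi\|^2+\eps$ holds for all $a\in\mathscr A$ and all vectors $\xi$ of norm at most $1$ of the following kinds:
\begin{enumerate}
\item[(a)] $\xi\in\ell^2(\widetilde G)$ is supported on elements $\kappa\g$ with $|\sigma(\kappa)|\ge k$;
\item[(b)] $\xi=y-E_{C(Y)\rtimes G}(y)$ for a contraction $y\in C(Y)\rtimes\widetilde G$;
\item[(c)] $\xi$ is the part of degree at most $r$ of $y-E_{C(X)\rtimes G}(y)$, for a contraction $y\in C(X)\rtimes\widetilde G$;
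\item[(d)] $\xi\in L^2(C(X)\rtimes G)$, and each coefficient of $\xi$ has the form $\sum_\chi c_\chi\chi$, where the characters $\chi$ have degrees in $[1,r]$ and $\sum_\chi|c_\chi|\le r^r$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
We construct an extension for every $k\ge1/\eps$, with $r=k^2$, and show that one of them works.

Take $d=(k+1)\lceil\log_2N\rceil$. Choose the matrices $\theta(f)$ uniformly, and cut each edge with probability $\eps_0=\eps/(2+2\sum_{\g\in F}|\g|)$, all independently. By Markov's inequality, part 1 holds with probability at least $1/2$ when $N$ is large. Let $\mathcal E$ be the direct sum of $L^2(Y)$ and the part of $L^2(X)$ of degree at most $r$. For fixed $k$, both $|K|$ and $\dim\mathcal E$ are $N^{O(1)}$.

For a marked set $S$ we apply Theorem \ref{random} to two families of operators.
\begin{itemize}
\item[(I)] Here $q=k$, $\cW=\mathbb C$, and $W_t$ is the indicator that all $q$ sites survive along the $t$-th edge. We can take $\eta=(1-\eps_0)^{k/M}$.
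\item[(II)] Here $1\le q<k$ and $\cW=\ell^2(K^q)\otimes\mathcal E$. For the $t$-th edge $e$, let $U_t$ apply $\theta(x_ae)^{\pm1}$ to the $a$-th coordinate for every $a$, with the sign given by the direction of crossing. Let $W_t$ be the survival indicator times $U_t$ if $t\ne j$, and times $U_j-\mathbb EU_j$ if $t=j$. We also include in $W_R$ the action of $\g^{-1}$ on $\mathcal E$. We can take $\eta=0$.
\end{itemize}
Enumerate the marked sets. Choose $N\ge k2^{3k+1}$ with $g\ge k^4r^{2r+1}$, and labels such that part 1 holds and the conclusion of Theorem \ref{random} holds for (I) and (II) and the first $k$ marked sets.

Suppose that part 2 fails for every $k$. Along a free ultrafilter $\omega$, it fails for one tuple $a$ and vectors $\xi_k$ of one kind. By Lemma \ref{transfer}, we reach a contradiction once we find an almost tempered representation containing all the sequences $(\xi_{k,\g})_k$.

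\medskip
For kinds (a)--(c), the coefficients lie in $\cH_k=\ell^2(H\setminus\{1\})\otimes\mathcal E$. Let $\pi$ be the representation of $G$ on the ultraproduct $\cH_\omega$, and let $P_v$ be the projection corresponding to $\kappa\in D_v$.

Let $e$ be an edge directed away from a vertex $v$, and let $\sigma\subseteq\Phi$ with $1\le|\sigma|<k$. Partition $\sigma$ into \emph{clusters} according to the value of $xe$. One copy of $\mathrm{GL}(K)$ for each cluster acts on $\{\kappa\in D_v:\sigma(\kappa)=\sigma\}$, diagonally on the coordinates of that cluster. Let $\Pi_e$ be the projection onto the invariant vectors, summed over all such $\sigma$. It commutes with every $P_{v'}$. On these supports it is the operator $\mathbb EU_t$ of (II). Put
\[
\cH^0=\{\xi\in\cH_\omega:\Pi_e\xi=0\text{ for every directed edge }e\}.
\]
This subspace is invariant under $G$ and under every $P_v$.

\begin{claim}\label{bounded}
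For kinds (a)--(c), the sequences $(\xi_{k,\g})_k$ lie in $\cH^0$.
\end{claim}

\noindent\emph{Proof of Claim \ref{bounded}.} This is clear for (a). In (b) and (c), the part of the $\g$-coefficient of $y$ supported on $D_v$ is a conditional expectation of $yu_\g^*$. Its Fourier transform is a function bounded by $1$ on $Y\times\widehat K^\Phi$ or $X\times\widehat K^\Phi$. By inclusion--exclusion, its component $f$ with support exactly $\sigma$ is bounded by $2^k$. Also, $f$ has mean zero in each variable indexed by $\sigma$.

Choose a cluster. The linearly independent tuples of its variables form a single $\mathrm{GL}(K)$-orbit, whose complement has measure $\lambda\le2^{k-d}\le1/2$. Since $f$ has mean zero, its average over this orbit has modulus at most $2^k\lambda/(1-\lambda)$. Hence $\|\Pi_ef\|^2\le2\cdot4^k\lambda$. There are at most $N^k$ supports, and the degree projection commutes with $\Pi_e$. Therefore $\|\Pi_e\xi_{k,\g}\|^2\le2^{3k+1}/N\le1/k$.\hfill$\blacksquare$

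\begin{claim}\label{almost}
The representation $\cH^0$ is almost tempered.
\end{claim}

\noindent\emph{Proof of Claim \ref{almost}.} A vector killed by every $P_v$ is carried by elements $\kappa$ with $T(\kappa)=\emptyset$ or with $d(o,T(\kappa))\to\infty$. The first part is tempered because the stabilizers are amenable. For the second part, tensor $\delta_\kappa$ with the normalized indicator of the geodesic from $o$ to $T(\kappa)$. This is equivariant in the limit, so the second part is tempered too.

The rest of $\cH^0$ is generated by $P_o\cH^0$. By Lemma \ref{decay} it suffices to check \eqref{eq:decay} for $\xi\in P_o\cH^0$, and we may treat small and large supports separately.

Suppose that $\xi$ is carried by supports of size less than $k$. View its components as symmetric vectors in the spaces of (II). There $P_o\pi(\g^{-1})P_o$ is given by the formula for $A_\g$, with $U_j$ in place of $U_j-\mathbb EU_j$. The difference between the two operators factors through $\Pi_{e_\g}$, so it kills $\xi$. The estimate for (II) gives \eqref{eq:decay}.

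Suppose that $\xi$ is carried by supports of size at least $k$. Distribute each $\|\xi(\kappa)\|^2$ uniformly over the $k$-tuples of distinct sites in $\sigma(\kappa)$. Call the resulting function $f^2$, where $f\ge0$, so that $\|f\|=\|\xi\|$. If a support survives along a path, so do all its tuples. The Cauchy--Schwarz inequality then gives $|\langle\pi(\g^{-1})\xi,\xi\rangle|\le\langle A_\g f,f\rangle$, with $A_\g$ as in (I). Since $(1-\eps_0)^{k/M}\to0$, we again obtain \eqref{eq:decay}.\hfill$\blacksquare$

\medskip
It remains to treat (d). Consider the bounded sequences $\xi=(\sum_\chi c_\chi\chi)_k$ with degrees in $[1,r]$ and $\sum_\chi|c_\chi|=O(r^r)$. They form a $G$-invariant subspace of the ultraproduct of the spaces $L^2(X)$. Discarding the terms with $|c_\chi|\le1/(kr^r)$ does not change $\xi$ in the ultraproduct, and leaves $O(kr^{2r})$ terms. Distribute each $|c_\chi|^2$ uniformly over the sites on which $\chi$ depends, and call the result $f^2$. As before, $|\langle\g^{-1}\xi,\xi\rangle|\le\sum_xf(x)f(x\g)$.

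The support of $f$ has size $O(kr^{2r+1})=o(g)$. For a fixed marked set $S$, consider the bipartite graph on two copies of this support, with edges from $x$ to $x\g$ for $\g\in S$. A cycle would give an alternating word that lies in $\Lambda$ and has length $o(g)$. So for large $k$ the graph is a forest of degree at most $|S|$, and its adjacency operator has norm at most $2|S|^{1/2}$. Thus \eqref{eq:decay} holds, and the closure of our subspace is almost tempered by Lemma \ref{decay}.
\end{proof}

\subsection{Class $\mathscr T$}\label{sec:class}

Let $\G_1$ be any non-amenable finitely generated virtually free group. Given $\G_m$, apply Theorem \ref{step} to obtain $\G_{m+1}=H_m\rtimes\G_m$, together with $\Phi_m$, $k_m$, $r_m$ and $X_m$. We use $\eps=2^{-m}$ and $Y=\prod_{l<m}X_l$, where $\G_m$ acts on $X_l$ through its retraction onto $\G_l$. Put $\G=\bigcup_m\G_m$. By a diagonal enumeration we arrange that each element of $\G$ belongs to $F$, and each test tuple with coefficients in $\mathbb Q(i)$ belongs to $\mathscr A$, at all sufficiently late stages. The groups obtained in this way form the class $\mathscr T$.

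Let $\rho_m:\G\to\G_m$ be the natural retraction. For $\g\in\G$ put
\[
\kappa_m(\g)=\rho_{m+1}(\g)\rho_m(\g)^{-1}\in H_m,\qquad\sigma_m(\g)=\sigma(\kappa_m(\g))\subseteq\Phi_m .
\]
Then $\g\in\G_n$ exactly when $\kappa_m(\g)=1$ for all $m\ge n$.

\begin{lemma}\label{icc}
Every $\G\in\mathscr T$ is non-amenable and icc, and it is weakly amenable with constant $1$. In particular, $\cL(\G)$ has the CMAP.
\end{lemma}

\begin{proof}
The group contains $\G_1$, so it is non-amenable. An element $\g\ne1$ lies in $\G_m$ and fixes no site of $\Phi_m$ when $m$ is large. If $\kappa\in H_m$ has support $\{x\}$, then $\sigma_m(\kappa\g\kappa^{-1})=\{x,x\g^{-1}\}$. So $\g$ has at least $|\Phi_m|/2$ conjugates, and $|\Phi_m|\to\infty$. Finally, weak amenability with constant $1$ holds for virtually free groups and passes to increasing unions \cite[Section 12.3]{BO08}.
\end{proof}

\section{Strong Solidity of Factors Arising from Class $\mathscr T$}

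Fix $\G\in\mathscr T$, and put $\cM=\cL(\G)$ and $\cM_m=\cL(\G_m)$. We write $E_m$ for the conditional expectation that keeps the Fourier coefficients in $\G_m$, both on $\cM$ and on crossed products by $\G$.

We say that $\cN\subseteq p\cM p$ \emph{has a gap} if there are $v_1,\dots,v_s\in\U(\cN)$ with $\|\frac1s\sum_iv_i\otimes\overline{v_i}\|_{\min}<2^{-32}$. Apply a finitely supported completely contractive multiplier to the $v_i$ and perturb slightly. For any $\eps>0$ this gives a test tuple $a$ with coefficients in $\mathbb Q(i)$ such that
\[
\|a_i-v_i\|_2\le\eps,\qquad\beta(a)\le1/2 .
\]
We call $a$ an \emph{$\eps$-tuple} for $\cN$. Theorem \ref{step} applies to it at all sufficiently late stages. We will repeatedly use the following observation: if $\|\xi\|\le1$ and $|\langle T_a\xi,\xi\rangle|\le\frac12\|\xi\|^2+t$, then
\begin{equation}\label{eq:gap}
\|\xi\|^2\le2\|T_a\xi-\xi\|+2t .
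\end{equation}

\begin{lemma}\label{gap}
Suppose that $\cN\subseteq p\cM p$ has a gap. Every bounded weakly null sequence $y_n\in p\cM p$ that asymptotically commutes with $\cN$ satisfies $\|y_n\|_2\to0$. In particular, $\cN'\cap p\cM p$ is atomic.
\end{lemma}

\begin{proof}
Assume $\|y_n\|\le1$ and take an $\eps$-tuple $a$. Then $\limsup_n\|T_ay_n-y_n\|_2\le2\eps$. For large $m$, the operator $T_a$ commutes with all $E_l$, $l\ge m$. Apply Theorem \ref{step}(b) to the differences $E_{l+1}(y_n)-E_l(y_n)$ and sum over $l\ge m$. By \eqref{eq:gap},
\[
\limsup_n\|y_n-E_m(y_n)\|_2^2\le4\eps+2^{2-m}.
\]
Lemma \ref{transfer} for $\G_m$, with trivial representations and $\cH^0=0$, applies to the weakly null sequence $E_m(y_n)$. It gives $\limsup_n\|E_m(y_n)\|_2^2\le4\eps$. Now let $m\to\infty$ and $\eps\to0$.
\end{proof}

For the next two results we fix the following data:
\begin{itemize}
\item a nonzero projection $p\in\cM_1$ and an amenable subalgebra $\cA\subseteq p\cM p$;
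\item a countable group $\mathcal G\subseteq\U(p\cM p)$ normalizing $\cA$, such that $\cN=\mathcal G''$ has a gap and $\cN'\cap p\cM p=\mathbb Cp$.
\end{itemize}
We write $\|x\|_{2,p}=\|x\|_2/\|p\|_2$. Implicit constants may depend on $\tau(p)$.

We now introduce the subalgebras with which $\cA$ will be compared. Represent $\mathbb Z/r_m\mathbb Z$ by $\{1,\dots,r_m\}$, and let $\G$ act on $X_m$ through $\rho_m$. For $n\le m$ and $0\le i\le r_m$, let $\cQ(n,m,i)\subseteq C(X_m)\rtimes\G$ be the weakly closed span of the elements $fu_\g$ such that
\begin{itemize}
\item $\kappa_l(\g)=1$ for $n\le l<m$, and
\item $f$ is supported on $\{t\in X_m:t_x>i\text{ for all }x\in\sigma_m(\g)\}$.
\end{itemize}
By \eqref{eq:supp} this is a von Neumann subalgebra, and it contains $\cM_n$. Its conditional expectation multiplies each Fourier coefficient by the indicator of these conditions. Put
\[
\delta(n,m,i)=\sup_{x\in\U(\cA)}\|x-E_{\cQ(n,m,i)}(x)\|_{2,p},\qquad\delta_m=\delta(m,m,1).
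\]
From the description of the expectations we get
\begin{equation}\label{eq:chain}
\delta(n,n,0)=0,\qquad\delta(n,m,r_m)=\delta(n,m+1,0),\qquad\delta(n,m,i+1)\le\delta(n,m,i)+\delta_m .
\end{equation}

\begin{theorem}\label{few}
We have $\delta_m\to0$.
\end{theorem}

\begin{proof}
Let $(\eta_j)$ be the net given by Theorem \ref{known}(2) for $\cA\subseteq p\cM p$, viewed in $\ell^2(\G)\otimes\overline{\ell^2(\G)}$. Let $P_m$ project the first leg onto $\{\g:|\sigma_m(\g)|\ge k_m\}$.

\begin{claim}\label{large}
$\lim_m\limsup_j\|P_m\eta_j\|=0$.
\end{claim}

\noindent\emph{Proof of Claim \ref{large}.} It suffices to prove that $\|P_m\eta_{j(m)}\|\to0$ for every choice of indices with $\|[u\otimes\overline u,\eta_{j(m)}]\|\to0$ for all $u\in\mathcal G$.

Let $\ell^\infty(H_m)$ act on the first leg through $\kappa_m$. Together with left multiplication by $\G_m$, it generates a copy of the semifinite algebra $\cP_m=\ell^\infty(H_m)\rtimes\G_m$. This algebra commutes with right multiplication by $\cM_m$ and with all operators on the second leg, and $P_m$ is central in it. Let $\zeta_m\in L^2(\cP_m)=\ell^2(\G_{m+1})$ be the positive vector that defines the same state on $\cP_m$ as $\eta_{j(m)}$. Then $\zeta_m=p\zeta_mp$, and both $\|x\zeta_m\|$ and $\|\zeta_mx\|$ are at most $\|x\|_{2,p}$ for $x\in\cM_m$.

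Given $u\in\mathcal G$, choose $w_m\in\U(p\cM_mp)$ with $\|w_m-u\|_2\to0$. Then $\|[w_m\otimes\overline u,\eta_{j(m)}]\|\to0$. So the states on $\cP_m$ are asymptotically invariant in norm under conjugation by $w_m$. The Powers--St\o rmer inequality gives $\|[w_m,\zeta_m]\|\to0$. By linearity and $\|\cdot\|_2$-density, $\|[E_m(x),\zeta_m]\|\to0$ for all $x\in\cN$.

Hence $\limsup_m\|T_a\zeta_m-\zeta_m\|=O(\eps)$ for an $\eps$-tuple $a$. Theorem \ref{step}(a) and \eqref{eq:gap} give $\limsup_m\|P_m\zeta_m\|^2=O(\eps)$. Since $\|P_m\zeta_m\|=\|P_m\eta_{j(m)}\|$, the claim follows.\hfill$\blacksquare$

\medskip
We pass from $\eta_j$ to $\cA$ as in \cite{OP10}. Let $E$ be the expectation onto $\cQ(m,m,1)$, acting on the first leg, and put $\alpha_m=\limsup_j\|\eta_j-E\eta_j\|$. Then
\[
\alpha_m^2\le\limsup_j\|P_m\eta_j\|^2+k_m/r_m,
\]
so $\alpha_m\to0$. For $x\in\U(\cA)$ we have
\[
\big((x-E(x))\otimes\overline x\big)E\eta_j=(1-E)\big((x\otimes\overline x)E\eta_j\big).
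\]
Since $\|(x\otimes\overline x)\eta_j-\eta_j\|\to0$, the right side has norm at most $2\alpha_m$ in the limit. Replacing $E\eta_j$ by $\eta_j$ on the left costs at most another $2\alpha_m$, and produces a vector of norm $\|x-E(x)\|_{2,p}$. Thus $\delta_m\le4\alpha_m$.
\end{proof}

\begin{theorem}\label{inside}
For all large $n$, every $x\in\U(\cA)$ satisfies $\|x-E_n(x)\|_{2,p}\le1/5$.
\end{theorem}

\begin{proof}
Suppose that this fails for infinitely many $n$. For these $n$ we have $\delta(n,m,0)>1/5$ when $m$ is large. By \eqref{eq:chain} and Theorem \ref{few}, once $n$ is large we can choose $m=m(n)\ge n$ and $i=i(n)$ with
\[
1/5<\delta(n,m,i)\le1/4 .
\]
Put $\cQ=\cQ(n,m,i)$. Apply Lemma \ref{near} to $\cA$ and $p\cQ p$ inside $p(C(X_m)\rtimes\G)p$, and let $y_n$ be the resulting contraction. Since $\cM_n\subseteq\cQ$, the sequence $y_n$ asymptotically commutes with $\mathcal G$, and hence with $\cN$. On the other hand,
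\begin{equation}\label{eq:far}
\inf_{c\in\mathbb C}\|y_n-cp\|_{2,p}\ge1/45 .
\end{equation}

We first approximate $y_n$ by a vector of low degree. For $x\in\U(\cA)$ let $x'$ be the part of its Fourier series with $|\sigma_m(\g)|\le r_m$. Since $1-(1-1/r_m)^{r_m}\ge1/2$, we have $\|x-x'\|_{2,p}\le2\delta_m$. Each coefficient of $xE_\cQ(x'^*)$ is a linear combination of indicators that depend on at most $r_m$ sites. By the Cauchy--Schwarz inequality, the scalars in this combination have total modulus at most $1$. The Fourier transform of each indicator has $\ell^1$-norm at most $r_m^{r_m}$. Taking convex combinations, we obtain vectors $y_n'$ with $\|y_n'\|_2\le1$ and $\|y_n-y_n'\|_2\to0$. Their coefficients have degree at most $r_m$ and Fourier $\ell^1$-norm at most $r_m^{r_m}$.

Let $a$ be an $\eps$-tuple, so that $\|T_ay_n-y_n\|_2\le2\eps+o(1)$. Split $y_n-E_{\cM_m}(y_n)$ into four orthogonal parts. For large $n$, the corresponding projections commute with $T_a$.
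\begin{enumerate}
\item The part $y_n-E_{m+1}(y_n)$ is the sum over $l>m$ of the differences $E_{l+1}(y_n)-E_l(y_n)$. Theorem \ref{step}(b) applies to each of them.
\item Theorem \ref{step}(c) applies to the part of $E_{m+1}(y_n)-E_m(y_n)$ of degree at most $r_m$.
\item The remaining part of $E_{m+1}(y_n)-E_m(y_n)$ has norm at most $\|y_n-y_n'\|_2$.
\item The part of $E_m(y_n)$ of positive degree is within $\|y_n-y_n'\|_2$ of the corresponding part of $y_n'$. Theorem \ref{step}(d) applies to the latter.
\end{enumerate}
By \eqref{eq:gap}, each part has squared norm at most $4\eps+o(1)$. Hence $\|y_n-E_{\cM_m}(y_n)\|_2\to0$.

So the elements $E_{\cM_m}(y_n)\in p\cM p$ asymptotically commute with $\cN$. A subsequence converges weakly to an element of $\cN'\cap p\cM p=\mathbb Cp$. By Lemma \ref{gap} it converges in $\|\cdot\|_2$. This contradicts \eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Theorem A]
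By Section \ref{sec:class} and Lemma \ref{icc}, only strong solidity remains to be proved. Suppose that $\cA_0\subseteq\cM$ is diffuse and amenable, and that its normalizer generates a non-amenable algebra $\cN_0$. Use Theorem \ref{known}(1) and replace the unitaries by all their products of a large fixed length. This shows that $\cN_0z$ has a gap for some nonzero central projection $z\in\cN_0$. By Lemma \ref{gap} there is a minimal projection $p\le z$ in $\cN_0'\cap\cM$. After a unitary conjugation we may assume that $p\in\cM_1$. Then $\cA=\cA_0p$ and $\cN=\cN_0p$ satisfy the standing assumptions above, and $\cA$ is diffuse.

Write $\cM=\cB_n\rtimes\G_n$, where $\cB_n=\cL(\ker\rho_n)$. Fix an $\eps$-tuple $a$ with $\eps=\|p\|_2/8$. Take $n$ so large that $a$ is supported in $\G_n$ and Theorem \ref{inside} applies. We check that $\cN$ is not amenable relative to $\cB_n$. Otherwise, by \cite[Theorem 2.1]{OP10}, there is a net of asymptotically $\cN$-central positive unit vectors $\xi\in pL^2(\langle\cM,e_{\cB_n}\rangle)p$ whose states converge to the normalized trace on $p\cM p$. Then $\limsup\|T_a\xi-\xi\|\le1/4$. But $L^2(\langle\cM,e_{\cB_n}\rangle)$ is a multiple of the coarse $\cM_n$-bimodule, so $\|T_a\|\le1/2$ on it. This is a contradiction.

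Theorem \ref{known}(3) now gives a finite set $\Omega\subset\G_n$ such that every $x\in\U(\cA)$ is within $1/5$ of $\ell^2(\rho_n^{-1}(\Omega))$ in $\|\cdot\|_{2,p}$. By Theorem \ref{inside}, $x$ is also within $1/5$ of $\ell^2(\G_n)$. The two projections commute, so $x$ is within $2/5$ of the finite dimensional space $\ell^2(\Omega)$. This is impossible for a weakly null sequence in $\U(\cA)$, and such a sequence exists because $\cA$ is diffuse.
\end{proof}

\section{Cartan Subalgebras of Crossed Products by Groups in Class $\mathscr T$}

We use the criterion of Jones and Schmidt \cite[Theorem 3.4]{JS87}. The orbit equivalence relation of an ergodic pmp action $\G\curvearrowright(Z,\mu)$ is stable if there are elements $t_m$ of its full group and measurable sets $B_m$ such that:
\begin{enumerate}
\item[(i)] $\mu(t_mB\mathbin\triangle B)\to0$ for every measurable set $B$;
\item[(ii)] $\mu(\{z:t_m\g z\ne\g t_mz\})\to0$ for every $\g\in\G$;
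\item[(iii)] $\mu(\g B_m\mathbin\triangle B_m)\to0$ for every $\g\in\G$, and $t_mB_m=Z\setminus B_m$.
\end{enumerate}

\begin{proof}[Proof of Theorem B]
Perform the identifications of Section \ref{sec:ext} along the cut edges as well. This gives a $\G_m$-equivariant quotient $H_m\to\overline D_m$, which is an isomorphism on every vertex group. Let $\Psi_m\subset\overline D_m$ be the $\G_m$-invariant set of elements supported on exactly one site. For $\psi\in\Psi_m$ let $\tilde\psi\in D_o\subseteq H_m$ be its lift. Define
\[
Z_m=\{(b,\psi,\chi):b\in\overline D_m,\ \psi\in\Psi_m,\ \chi\in\operatorname{Hom}(\overline D_m,\{\pm1\}),\ \chi(\psi)=-1\}.
\]
The group $\overline D_m$ acts on $Z_m$ by translating $b$, and $\G_m$ acts on all three entries. So $\G$ acts on $Z_m$ through $\G\to\G_{m+1}\to\overline D_m\rtimes\G_m$.

The compact space $Z=\prod_mZ_m$ has a $\G$-invariant probability measure, and hence an ergodic one, $\mu$. Taking the site of the entry $\psi$ of the $m$-th coordinate gives an equivariant map $Z\to\Phi_m$. An element $\g\ne1$ fixes no site of $\Phi_m$ for large $m$, so the action is free. Since $\G$ is transitive on $\Phi_m$, this site is uniformly distributed.

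Put $t_mz=\tilde\psi z$, where $(b,\psi,\chi)$ is the $m$-th coordinate of $z$. This map does not change $\psi$, so it is an involution in the full group. It fixes the first $m-1$ coordinates, which gives (i).

For $\g\in\G_m$, the element $\g\tilde\psi\g^{-1}\in D_{\g o}$ is the lift of $\g\psi$ whenever the site of $\g\psi$ survives along $[o,\g o]$. By Theorem \ref{step}(1), this holds with probability at least $1-2^{-m}$ for large $m$. This gives (ii).

The set $B_m=\{z:\chi(b)=1\}$ is $\G_m$-invariant, and $t_m$ maps it onto its complement. This gives (iii).

Thus the orbit equivalence relation is stable, and $L^\infty(Z)\rtimes\G$ is a McDuff factor with a Cartan subalgebra. By Spaas \cite{Sp18}, the Cartan subalgebras of any such factor are not classifiable by countable structures up to unitary conjugacy. In particular, there are uncountably many classes.
\end{proof}

\begin{proof}[Proof of Corollary C]
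Take $\G\in\mathscr T$ and $\G'=\G\times S_\infty$, where $S_\infty$ is the group of finitely supported permutations of $\mathbb N$. Free ergodic pmp actions of $S_\infty$ and of $\mathbb Z$ generate the hyperfinite II$_1$ relation. By Theorem B, $\G$ is therefore orbit equivalent to both $\G'$ and $\G\times\mathbb Z$. The factor $\cL(\G')$ is McDuff, while $\cL(\G)$ is strongly solid by Theorem A.

The finite sets $\{\tilde\psi:\psi\in\Psi_m\}$ are asymptotically invariant under conjugation, as in the proof of (ii). So $\G$ is inner amenable. By \cite{BIP21}, inner amenable groups are not properly proximal, whereas non-amenable biexact groups are.
\end{proof}

\end{document}
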